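\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}

\title{Linear-Quadratic Stochastic Graphon Games:\\ The Critical Horizon and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear-quadratic stochastic differential games on a graphon, together with the $N$-player network games sampled from them. The data are merely bounded and measurable, and the interaction is neither small nor monotone. We show that the graphon game has a unique Nash equilibrium if and only if the time horizon is not a zero of a Fredholm determinant. The first zero $T^*$ is a critical horizon for the finite games. Below $T^*$, open-loop and closed-loop equilibria exist for large $N$. On graphs with degrees of order $d_N\gg\log N$, they converge with mean square error $O(\log N/d_N)$ for the worst player and $O(1/d_N)$ on average. From $T^*$ on, the average error is never of order $1/N$, and once the determinant has changed sign the finite games have no open-loop equilibrium at all. At every horizon, a graphon equilibrium is an $O(\log N/d_N)$-Nash equilibrium of the finite game. Examples show that these rates are optimal and that the sign condition cannot be dropped.
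\end{abstract}

Keywords: graphon games, Nash equilibrium, Fredholm determinant, propagation of chaos, random graphs.

\section{Introduction}

Equilibria of stochastic differential games with many players can rarely be computed. Mean field game theory \cite{HMC,LL} replaces the population by a continuum, at the price of assuming that all players react to the same statistic. Graphons \cite{Lov} remove this symmetry, and graphon games are now a standard model of strategic behavior on large networks, both static \cite{CCGL,PO} and dynamic \cite{CH,GFC,LS}. Their use rests on two questions: when is the continuum game well posed, and how accurately does it describe the finite games?

Aurell, Carmona and Lauri\`ere \cite{ACL} addressed both questions for the linear dynamics
\begin{equation}\label{eq:state}
dX^x_t=\big(a(x)X^x_t+b(x)\alpha^x_t+c(x)Z^x_t\big)dt+dB^x_t,\qquad Z^x_t=\int_I w(x,y)X^y_t\lambda(dy),
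\end{equation}
with quadratic costs. Their Theorem 3 asserts that the associated forward-backward system is uniquely solvable on every time horizon. Assuming that the $N$-player games on sampled weighted graphs are solvable, and that $w$ is $1/2$-H\"older continuous, they bound the mean square distance between the equilibria by $C\log\log N/N$. They also obtain an $\varepsilon_N$-Nash property with $\varepsilon_N$ of order $(\log\log N/N)^{1/2}$.

Later work has enlarged the class of models under structural conditions on the interaction. Bayraktar, Wu and Zhang \cite{BWZ} prove propagation of chaos for nonlinear forward-backward graphon systems under contraction or monotonicity conditions. Neuman and Tuschmann treat games with memory under a coercivity condition \cite{NT1} and concave games under a contraction condition \cite{NT2}. They allow sparse sampled graphs and bound the error averaged over the players. Sufficient conditions for solvability based on the spectrum of the graphon are found in \cite{GFC} and, more recently, in \cite{ChenH,WX}. Cirant, Jackson and Redaelli \cite{CJR} compare open-loop and closed-loop equilibria of nonlinear semi-monotone games. Their closed-loop result on regular graphs requires degrees much larger than $\sqrt N$. A perturbative comparison in the linear-quadratic case is given by Cohen and Jian \cite{CJ}.

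Necessary and sufficient conditions are known for homogeneous players. Linear-quadratic mean field games may fail to be solvable at particular horizons \cite{BSYY}. Huang and Zhou \cite{HZ} characterize the asymptotic solvability of the closed-loop $N$-player games by a non-symmetric Riccati equation, and Huang and Yang \cite{HY} obtain $O(1/N)$-Nash equilibria. These two works use exchangeability to reduce the problem to a fixed dimension, which is not possible on a general graphon.

Our first goal is an exact well-posedness theorem for the model of \cite{ACL}. We attach to the game a real-analytic Fredholm determinant $D$, and prove that there is a unique equilibrium on the horizon $T$ if and only if $D(T)\ne0$ (Theorem~\ref{thm:graphon}). Zeros do occur, even with convex costs, so \cite[Theorem 3]{ACL} is not correct as stated (Example~\ref{ex:counter}). All references to \cite{ACL} are to the arXiv version of May 2021.

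Next, we show that the first zero $T^*$ of $D$ governs the finite games. For $T<T^*$ we prove that open-loop and closed-loop equilibria exist, and we estimate the error from above and from below (Theorem~\ref{thm:main}). For every measurable graphon, and on random graphs with degrees of order $d_N\gg\log N$, the error of the worst player is $O(\log N/d_N)$ and the average error is $O(1/d_N)$. On weighted graphs the rate $\log\log N/N$ holds for every positive H\"older exponent (Theorem~\ref{thm:rates}). The range $T<T^*$ cannot be enlarged. From $T^*$ on the average error is never $O(1/N)$, and after a sign change of $D$ the finite games have no open-loop equilibrium, although the graphon game is typically still well posed (Theorem~\ref{thm:beyond}).

Finally, at every horizon we obtain an $\varepsilon_N$-Nash property with $\varepsilon_N=O(\log N/d_N)$. Under the hypotheses of \cite{ACL} we get $\varepsilon_N=O(\log\log N/N)$, the square of their bound (Theorem~\ref{thm:eps}). Each of these rates is attained.

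Some of our tools are classical. Deciding solvability by the invertibility of a fundamental matrix goes back to Engwerda \cite{Eng} for deterministic games and to Yong \cite{Yong} for linear forward-backward equations. Treating closed-loop equilibria as perturbations of open-loop ones is an idea of \cite{CJR}. The leave-one-out argument for sparse graphs is modeled on entrywise eigenvector analysis \cite{AFWZ}. What replaces monotonicity and regularity here is the convergence of the sampled determinants, combined with a matrix norm in which the influence of a player on their own aggregate is a small perturbation.

Section~\ref{sec:prelim} collects notation. The graphon game is solved in Section~\ref{sec:graphon}, and the finite games are the subject of Section~\ref{sec:N}. Section~\ref{sec:examples} contains explicit computations and the examples. The proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

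\subsection{The graphon and the Fubini extension}

Let $I=[0,1]$ and let $w:I^2\to[0,1]$ be symmetric and Borel measurable. We work on the Fubini extension \cite{Sun} used in \cite{ACL}. The label space $(I,\mathcal I,\lambda)$ extends the Lebesgue space, and the pairs $(B^x,\xi^x)$ are jointly measurable and essentially pairwise independent. Here $B^x$ is a Brownian motion, independent of the initial state $\xi^x$, whose law $\nu(x)$ is measurable in $x$.

A strategy profile is admissible if $\alpha^x$ is a progressive functional of $(B^x,\xi^x)$, jointly measurable in all its arguments, and square integrable both for each $x$ and with respect to $\lambda$. By \cite[Theorem 2]{ACL}, for such a profile \eqref{eq:state} has a unique solution for all $x$ with deterministic aggregate
\[
Z^x_t=[Wm_t](x):=\int_I w(x,y)m_t(y)\lambda(dy),\qquad m_t(y):=\E[X^y_t].
\]
The operator $W$ is Hilbert--Schmidt on $L^2(\lambda)$. It maps $L^2(\lambda)$ boundedly into the space $\mathcal B$ of bounded measurable functions with the supremum norm. We identify functions on $I$ with multiplication operators, and write $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms.

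\subsection{Regularized determinants}

The eigenvalues $z_j$ of a Hilbert--Schmidt operator $K$ satisfy $\sum|z_j|^2\le\|K\|_\HS^2$, and one sets $\det_2(\Id+K)=\prod_j(1+z_j)e^{-z_j}$. We use the following facts, see \cite[Chapter 9]{Simon} and \cite[Section XI.6]{DS}. The determinant is an analytic function of $K$ and vanishes exactly when $\Id+K$ is not invertible. It satisfies
\begin{equation}\label{eq:carleman}
|{\det}_2(\Id+K)|\le e^{\|K\|_\HS^2/2},\qquad |{\det}_2(\Id+K)|\,\|(\Id+K)^{-1}\|\le e^{(1+\|K\|^2_\HS)/2}.
\end{equation}
For $\|K\|_\HS<1$,
\begin{equation}\label{eq:logdet}
\log{\det}_2(\Id+K)=\sum_{n\ge2}\frac{(-1)^{n+1}}{n}\tr K^n .
\end{equation}

\section{Linear-quadratic stochastic graphon games}\label{sec:graphon}

\subsection{The costs and the Hamiltonian system}

Player $x$ starts from $X^x_0=\xi^x$, follows \eqref{eq:state}, and minimizes
\[
\E\Big[\int_0^Tf^x(X^x_t,\alpha^x_t,Z^x_t)dt+h^x(X^x_T,Z^x_T)\Big].
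\]
The functions $f^x(\chi,\alpha,z)$ and $h^x(\chi,z)$ are quadratic forms with Hessians $(f_{ij}(x))_{i,j\le3}$ and $(h_{ij}(x))_{i,j\le2}$. An admissible profile is a Nash equilibrium if, for every $x$, the control $\alpha^x$ is optimal given $Z^x$. The following assumption is made throughout. It asks that each player's own problem be convex, and puts no restriction on the interaction.

\begin{assumption}\label{as:data}
The functions $a,b,c,f_{ij},h_{ij}$ and the second moments of $\nu$ are bounded and $\mathcal I$-measurable. Moreover $\inf_I f_{22}>0$, $f_{11}f_{22}\ge f_{12}^2$ and $h_{11}\ge0$.
\end{assumption}

Set
\[
\bar a=a-\tfrac{bf_{12}}{f_{22}},\quad \bar b=\tfrac{b^2}{f_{22}},\quad \bar c=c-\tfrac{bf_{23}}{f_{22}},\quad \bar q=f_{11}-\tfrac{f_{12}^2}{f_{22}},\quad \bar d=f_{13}-\tfrac{f_{12}f_{23}}{f_{22}} .
\]
The maximum principle leads to the control
\begin{equation}\label{eq:control}
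\alpha=-f_{22}^{-1}(f_{12}X+f_{23}Z+bp)
\end{equation}
and to the Hamiltonian system of \cite{ACL}, in which $Z_t=W\E[X_t]$:
\begin{equation}\label{eq:fbsde}
\begin{aligned}
dX^x_t&=(\bar aX^x_t-\bar bp^x_t+\bar cZ^x_t)dt+dB^x_t,& X^x_0&=\xi^x,\\
dp^x_t&=-(\bar qX^x_t+\bar ap^x_t+\bar dZ^x_t)dt+q^x_tdB^x_t,& p^x_T&=h_{11}X^x_T+h_{12}Z^x_T.
\end{aligned}
\end{equation}

\subsection{Existence and uniqueness of equilibria}

For a bounded operator $G$, let $(\Phi^G,\Psi^G)$ solve
\begin{equation}\label{eq:flow}
\begin{aligned}
\Phi'&=-(\bar a+\bar cG)\Phi+\bar b\Psi,&\Phi(0)&=\Id,\\
\Psi'&=(\bar q+\bar dG)\Phi+\bar a\Psi,&\Psi(0)&=h_{11}+h_{12}G.
\end{aligned}
\end{equation}
The variable $s$ of this system is the time remaining until $T$. For $G=0$ the solution consists of two functions $\varphi(s,x)$ and $\psi(s,x)$. Since $\bar b,\bar q,h_{11}\ge0$, we have $\psi\ge0$ and $\varphi\ge e^{-\bar as}$. Put $\eta=\psi/\varphi$. The operator $K(s)=\varphi(s)^{-1}\Phi^W(s)-\Id$ is Hilbert--Schmidt, and we define
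\[
D(s)={\det}_2\big(\Id+K(s)\big),\qquad \mathcal T=\{s>0:D(s)=0\},\qquad T^*=\inf\mathcal T,
\]
with $\inf\emptyset=\infty$. These objects depend neither on $T$ nor on $\nu$.

\begin{theorem}\label{thm:graphon}
The function $D$ is real-analytic on $[0,\infty)$ and $D(0)=1$. Hence $\mathcal T$ is locally finite and $T^*>0$. Let $m_0(x)=\E[\xi^x]$. The Nash equilibria are the controls \eqref{eq:control} given by the solutions of \eqref{eq:fbsde}. They are in bijection with the solutions $v\in\mathcal B$ of $\Phi^W(T)v=m_0$, through
\begin{equation}\label{eq:solution}
\begin{gathered}
X_t=m_t+Y_t,\qquad p_t=\bar p_t+\eta(T-t)Y_t,\\
m_t=\Phi^W(T-t)v,\qquad \bar p_t=\Psi^W(T-t)v,\\
Y^x_t=\varphi(T-t,x)\Big(\frac{\xi^x-m_0(x)}{\varphi(T,x)}+\int_0^t\frac{dB^x_r}{\varphi(T-r,x)}\Big).
\end{gathered}
\end{equation}
If $T\notin\mathcal T$ there is exactly one equilibrium. If $T\in\mathcal T$ there is either none, or an affine space of equilibria of finite positive dimension, and both cases occur for suitable $m_0$.
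\end{theorem}

In particular, any condition that ensures uniqueness on all horizons up to $T$ implies $T<T^*$.

\section{Connection with $N$-player network games}\label{sec:N}

Let $x_1,x_2,\dots$ be independent labels with law $\lambda$, and let $W_N$ be the matrix with entries $w(x_k,x_\ell)/N$. The $N$ players interact through a symmetric matrix $G=G_N$. We set
\[
\gamma_N=\frac1N+\max_k\Big(|G_{kk}|+\sum_\ell G_{k\ell}^2\Big).
\]
From now on, ``almost surely'' refers to the labels and the network, while $\E$ integrates only the noise and the initial states.

\begin{assumption}\label{as:net}
There is a constant $L$ such that, almost surely, $\max_k\sum_\ell|G_{k\ell}|\le L$ for large $N$, $\gamma_N\to0$, and $\|G_N-W_N\|\to0$.
\end{assumption}

We call the networks \emph{dense} if also $N\gamma_N\le L$ for large $N$. Two models satisfy Assumption~\ref{as:net}, by Lemma~\ref{lem:sampling} below.
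\begin{itemize}
\item[(W)] \emph{Weighted graphs}, as in \cite{ACL}: $G_N=W_N$. Here we put $\kappa_N=1$.
\item[(R)] \emph{Random graphs}: given the labels, each pair $k\ne\ell$ is joined independently with probability $\kappa_Nw(x_k,x_\ell)$, and $G_N$ is the adjacency matrix divided by $N\kappa_N$. We require $\kappa_N\le1$ and $N\kappa_N/\log N\to\infty$.
\end{itemize}

The pairs $(B^k,\xi^k)$ are independent, with $\xi^k$ of law $\nu(x_k)$ and independent of $B^k$. They generate the filtration $(\mathcal F_t)$. Coefficients evaluated at the labels are read as diagonal matrices. The vector of states solves
\[
dX_t=(aX_t+b\alpha_t+cZ_t)dt+dB_t,\qquad Z_t=GX_t,\qquad X_0=\xi,
\]
and player $k$ minimizes $J^k=\E[\int_0^Tf^{x_k}(X^k_t,\alpha^k_t,Z^k_t)dt+h^{x_k}(X^k_T,Z^k_T)]$.

An \emph{open-loop equilibrium} is a Nash equilibrium in square integrable $(\mathcal F_t)$-progressive controls. Its costate $p^k$ is the $k$th coordinate of the adjoint process of player $k$. By the \emph{closed-loop equilibrium} we mean the Markovian equilibrium whose value functions are $V^k(t,\chi)=\frac12\chi^*P^k(T-t)\chi$ plus a function of time. It exists when the coupled Riccati system \eqref{eq:closed} has a solution on $[0,T]$, and its costate is $p^k_t=\partial_{\chi_k}V^k(t,X_t)$. In both cases the controls are given by \eqref{eq:control}.

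\subsection{Propagation of chaos below the critical horizon}

Fix a graphon equilibrium. Let $(\hat X^k,\hat p^k,\hat Z^k,\hat\alpha^k)$ be its value at the label $x_k$, driven by $(B^k,\xi^k)$. For an $N$-player equilibrium of either type, define
\[
\Delta^k_N=\E\sup_{t\le T}\Big(|X^k_t-\hat X^k_t|^2+|p^k_t-\hat p^k_t|^2+|Z^k_t-\hat Z^k_t|^2\Big),
\]
and put $\Delta_N=\max_k\Delta_N^k$ and $\bar\Delta_N=\frac1N\sum_k\Delta^k_N$. The quantity $\Delta_N$ dominates the error considered in \cite{ACL}. By \eqref{eq:control}, it also bounds the error on the controls. We compare it with the sampling error
\[
\rho^k_t=\sum_\ell G_{k\ell}\,m_t(x_\ell)-\hat Z^k_t,\qquad \delta_N^2=\max_k\sup_t|\rho^k_t|^2,\qquad \bar\delta_N^2=\frac1N\sum_k\sup_t|\rho^k_t|^2 .
\]
Constants $C$ may depend on the data, on $T$, on $L$ and on the chosen graphon equilibrium, but not on $N$ or on the sample. The rank from which an estimate holds may be random.

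\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:net} hold and let $T<T^*$. Almost surely, for large $N$, the $N$-player game has a unique open-loop equilibrium, and the closed-loop equilibrium exists. Each of them satisfies $\Delta_N\ge C^{-1}\delta_N^2$ and
\[
C^{-1}\big(\bar\delta_N^2+N^{-1}\|G_N\|^2_\HS\big)\le\bar\Delta_N\le C\big(\bar\delta^2_N+\gamma_N\big).
\]
If the networks are dense, then $\Delta_N\le C(\delta_N^2+1/N)$. If moreover $\iint w>0$, then $\Delta_N\ge C^{-1}(\delta_N^2+1/N)$.
\end{theorem}

The following condition is needed only for the iterated logarithm rate.

\begin{assumption}\label{as:entropy}
The covering numbers $\mathcal N(\varepsilon)$ of $\{w(x,\cdot):x\in I\}$ in the supremum norm satisfy $\int_0^1\sqrt{\log\mathcal N(\varepsilon)}\,d\varepsilon<\infty$.
\end{assumption}

It holds if $x\mapsto w(x,y)$ is H\"older continuous of any positive order, uniformly in $y$, on each piece of a finite partition. In particular it covers step graphons.

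\begin{theorem}\label{thm:rates}
Let $T<T^*$, and consider either type of equilibrium in model (W) or (R).
\begin{enumerate}
\item Almost surely, $\Delta_N\le C\log N/(N\kappa_N)$ for large $N$.
\item The sequence $N\kappa_N\bar\Delta_N$ is bounded in probability. If $\iint w>0$, its lower limit is almost surely positive.
\item In model (W) under Assumption~\ref{as:entropy}, almost surely $\Delta_N\le C\log\log N/N$ for large $N$.
\item In model (W), almost surely $\limsup N\Delta_N/\log\log N>0$, unless $w(x,\cdot)m_t$ is a.e.\ constant for a.e.\ $x$ and all $t$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:optimal} shows that the rate in (i) is attained in both models.

\begin{remark}
By Lemma~\ref{lem:riccati}, the open-loop and closed-loop feedback matrices differ by $O(\gamma_N)$ in operator norm. Gronwall's lemma then gives $\E\sup_t|X^{\rm cl}_t-X^{\rm ol}_t|^2\le CN\gamma_N^2$. A bound of this form is proved in \cite{CJR} for nonlinear games when $N\gamma_N^2$ is small, and the authors ask whether this restriction can be relaxed. In the present setting it is not needed.
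\end{remark}

\subsection{Beyond the critical horizon}

\begin{theorem}\label{thm:beyond}
Let Assumption~\ref{as:net} hold and let $T\ge T^*$. The following hold almost surely.
\begin{enumerate}
\item For every graphon equilibrium and either type of $N$-player equilibrium, $N\bar\Delta_N\to\infty$ along the values of $N$ for which the latter exists.
\item If $D(s)<0$ for some $s\le T$, the $N$-player game has no open-loop equilibrium for large $N$.
\end{enumerate}
\end{theorem}

Thus, in model (W), equilibria exist for large $N$ with $N\bar\Delta_N$ bounded in probability if and only if $T<T^*$.

\subsection{Approximate Nash equilibria}

Let $\varepsilon_N$ be the smallest $\varepsilon$ for which $(\hat\alpha^k)_{k\le N}$ is an $\varepsilon$-Nash equilibrium. That is,
\[
\varepsilon_N=\max_k\sup_\beta\big(J^k(\hat\alpha^k;\hat\alpha^{-k})-J^k(\beta;\hat\alpha^{-k})\big),
\]
where $\beta$ ranges over the square integrable $(\mathcal F_t)$-progressive controls.

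\begin{theorem}\label{thm:eps}
Let Assumption~\ref{as:net} hold. For every $T>0$ and every graphon equilibrium, almost surely $\varepsilon_N\le C(\delta_N^2+\gamma_N)$ for large $N$. In particular $\varepsilon_N=O(\log N/(N\kappa_N))$ in models (W) and (R), and $\varepsilon_N=O(\log\log N/N)$ in model (W) under Assumption~\ref{as:entropy}.
\end{theorem}

This applies even when the finite games have no exact equilibrium.

\section{Explicit solutions and examples}\label{sec:examples}

\subsection{The case of constant coefficients}

Suppose that $a,b,c,f_{ij},h_{ij}$ are constant. Taking for $G$ a real number $\zeta$ in \eqref{eq:flow} gives
\[
\Phi^\zeta(s)=e^{-\bar c\zeta s/2}\Big(\cosh(\omega s)+\beta\,\frac{\sinh(\omega s)}{\omega}\Big),
\]
where $\omega^2=(\bar a+\bar c\zeta/2)^2+\bar b(\bar q+\bar d\zeta)$ and $\beta=\bar b(h_{11}+h_{12}\zeta)-\bar a-\bar c\zeta/2$. By the spectral theorem, $\mathcal T$ is the set of positive zeros of the functions $\Phi^\zeta$, as $\zeta$ ranges over the eigenvalues of $W$. Hence $T^*=\infty$ if and only if $\omega^2\ge0$ and $\beta\ge-|\omega|$ for each eigenvalue. Similar reductions appear in \cite{GFC} and \cite[Section 5]{ACL}. In this case convergence itself fails after $T^*$, whatever the multiplicities.

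\begin{proposition}\label{prop:constant}
Let the coefficients be constant, the networks dense, and $T>T^*$. Almost surely, $\liminf\bar\Delta_N>0$ along the values of $N$ for which an open-loop equilibrium exists.
\end{proposition}

\begin{example}\label{ex:counter}
Take $w\equiv1$, $a=c=0$, $b=1$, $f=\frac12(\chi^2+\alpha^2)$ and $h=\frac12(\chi-3z)^2$. Then $D(s)$ is a positive multiple of $\cosh s-2\sinh s$, so $\mathcal T=\{\frac12\log3\}$. At $T=\frac12\log 3$ we have $\int\Phi^W(T)v\,d\lambda=0$ for all $v$. The system \eqref{eq:fbsde} therefore has no solution if $m_0\equiv1$, and a line of solutions if $m_0\equiv0$. For every larger $T$ the graphon equilibrium is unique, but the large finite games have no open-loop equilibrium.

This contradicts \cite[Theorem 3]{ACL} if Assumption 2(iii) of that paper is read as $\bar b\bar q>0$, which is the sign in its numerical example. As printed, that assumption reads $\bar b\bar q<0$. For this sign, take instead $f=\frac12(\alpha^2-\chi^2)$ and $h=0$. The means then solve $m''=-m$ with $m'_T=0$, which is impossible at $T=\pi/2$ if $m_0\equiv1$.
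\end{example}

\subsection{Optimality of the rates}\label{sec:optimal}

Let $I_1=[0,\frac12)$ and $I_2=[\frac12,1]$. Take $a=c=0$, $b=1$, $m_0\equiv1$, $f=\frac12(\chi^2+\alpha^2)$ and $h^x=\frac12(\chi-\mathbf 1_{I_1}(x)z)^2$. Let $w$ vanish on $I_1^2\cup I_2^2$. Then $\Phi^W(s)=e^s-\sinh(s)\mathbf 1_{I_1}W$ and $(\mathbf 1_{I_1}W)^2=0$, so $T^*=\infty$.

\begin{proposition}\label{prop:optimal}
For these coefficients and any $T>0$, in each of the models (W) and (R) there is a graphon such that almost surely
\[
\liminf_{N\to\infty}\frac{N\kappa_N}{\log N}\min(\Delta_N,\varepsilon_N)>0 .
\]
In model (W), every graphon that vanishes on $I_1^2\cup I_2^2$ and has $\iint w>0$ satisfies $\limsup N\varepsilon_N/\log\log N>0$ almost surely.
\end{proposition}

\subsection{A zero without change of sign}

One might expect the finite games to break down whenever $T>T^*$. This is false: after a zero of even order, their behavior need not be determined by the graphon game. Take $w\equiv1$, $a=c=0$, $b=1$, $m_0\equiv0$ and $f=\frac12\alpha^2$. Let $h^x=\frac12\chi^2-8\chi z$ on $I_1$ and $h^x=2\chi z$ on $I_2$. Then $K(s)$ has rank one and trace $s-4s/(1+s)$. So $D(s)$ is a positive multiple of $(1-s)^2$, and $T^*=1$.

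\begin{proposition}\label{prop:tangent}
In this game let $T>1$ and $G_N=\tau_NW_N$.
\begin{enumerate}
\item If $\tau_N=1-N^{-1/4}$, then almost surely an open-loop equilibrium exists for large $N$, and $\Delta_N=O(N^{-1/2})$.
\item If $\tau_N=1+N^{-1/4}$, then almost surely none exists for large $N$.
\item If $\tau_N=1$, the probability that one exists tends to $1/2$.
\end{enumerate}
\end{proposition}

\section{Summary and concluding remarks}

A single analytic function describes the linear-quadratic graphon game. Its zeros are the horizons at which the continuum game is ill posed. Its first zero ends the range in which the finite equilibria converge at the optimal rate, and its first sign change ends the existence of open-loop equilibria. Approximate equilibria survive all of these transitions.

Two points remain open. First, we have not proved that the closed-loop equilibrium is unique among all feedback equilibria. Second, suppose that the coefficients are not constant and that $D$ vanishes before $T$ without becoming negative. Proposition~\ref{prop:tangent} shows that convergence at a slower rate is then possible for some dense networks. We do not know whether it can hold almost surely in model (W) itself.

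\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:graphon}}

\textit{Step 1: The determinant.} The solution of \eqref{eq:flow} is entire in $s$. Apply Duhamel's formula, treating the terms that contain $W$ as sources. It writes $\Phi^W(s)-\varphi(s)$ as a multiplication operator times $W$, plus an integral of multiplication operators times $W\Phi^W(r)$. This difference is therefore entire with values in the Hilbert--Schmidt operators, and it maps $L^2(\lambda)$ into $\mathcal B$. Since $\varphi\ge e^{-\bar as}$ for $s\ge0$, the function $1/\varphi$ is analytic with values in $\mathcal B$ on a connected complex neighborhood $\mathcal U$ of $[0,\infty)$. Hence $K$ and $D$ are analytic on $\mathcal U$, and $D(0)=1$.

\medskip\noindent
\textit{Step 2: Best responses.} Given $Z^x$, the cost of player $x$ is quadratic in the control. Its second variation in the direction $\beta$ is
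\[
\E\Big[\int_0^T\big(f_{22}\tilde\beta_t^2+\bar q\chi_t^2\big)dt+h_{11}\chi_T^2\Big],\qquad\tilde\beta=\beta+\frac{f_{12}}{f_{22}}\chi,
\]
where $\chi'=a\chi+b\beta=\bar a\chi+b\tilde\beta$ and $\chi_0=0$. By Gronwall's lemma, the $L^2$ norm of $\tilde\beta$ controls that of $\beta$. So the second variation is at least $C^{-1}\E\int_0^T\beta_t^2dt$, uniformly in $x$. The gradient of the cost is $f_{12}X+f_{22}\alpha+f_{23}Z+bp$, where $p$ is the adjoint process. The best response is therefore unique, and is characterized by \eqref{eq:control} and \eqref{eq:fbsde}.

\medskip\noindent
\textit{Step 3: The means.} In an equilibrium, $Z$ is bounded and continuous in $t$, uniformly in $x$. For each $x$, the means $(m,\bar p)$ of $(X,p)$ solve a scalar linear two-point problem with source $Z^x$. This problem is uniquely solvable, with uniform bounds, because $\varphi(T,x)\ge C^{-1}$. Thus $(m,\bar p)$ is a $C^1$ curve in $\mathcal B^2$. Substituting $Z=Wm$ and reversing time gives $m_t=\Phi^W(T-t)v$ and $\bar p_t=\Psi^W(T-t)v$ with $v=m_T$. In particular $\Phi^W(T)v=m_0$. The function $v$ determines $Z$, and hence the equilibrium.

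Conversely, let $\Phi^W(T)v=m_0$. We have $dY=(\bar a-\bar b\eta)Ydt+dB$ and $\eta'=\bar q+2\bar a\eta-\bar b\eta^2$, so It\^o's formula shows that \eqref{eq:solution} solves \eqref{eq:fbsde}. Integration by parts writes $Y^x$ as a jointly measurable functional of $(x,B^x,\xi^x)$, so the profile is admissible.

Finally, the equation for $v$ reads $v=m_0/\varphi(T)-K(T)v$. Each solution in $L^2(\lambda)$ thus has exactly one version in $\mathcal B$ that solves it everywhere. The remaining claims follow from the Fredholm alternative and the density of $\mathcal B$ in $L^2(\lambda)$. \qed

\subsection{The determinant under sampling}

For a matrix $G$, define $(\Phi^G,\Psi^G)$ by \eqref{eq:flow} with diagonal coefficients. On bounded sets of $s$ and of $\|G\|$, Gronwall's lemma shows that $\Phi^G(s)$ is Lipschitz in $(s,G)$ for the operator norm, uniformly in $N$.

\begin{lemma}\label{lem:det}
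The following hold for almost every sequence of labels.
\begin{enumerate}
\item For each compact set $S\subset[0,\infty)\setminus\mathcal T$ there are deterministic $C,\varepsilon>0$ with this property. If $N$ is large, $s\in S$ and $\|G-W_N\|\le\varepsilon$, then $\|\Phi^G(s)^{-1}\|\le C$, and $\det\Phi^G(s)$ has the sign of $D(s)$.
\item If $T^*<\infty$, the smallest singular value of $\Phi^{W_N}(T^*)$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_N=\varphi^{-1}\Phi^{W_N}-\Id$ and $D_N=\det_2(\Id+K_N)$. Since $\|W_N\|_\HS\le1$, Step 1 above bounds $\|K_N\|_\HS$ locally uniformly on $\mathcal U$. By \eqref{eq:carleman}, the $D_N$ form a normal family.

We have $K(0)=0$. Each Taylor coefficient of $K$ at $0$ is a finite sum of products of coefficient functions and copies of $W$, with at least one $W$ in each product. By \eqref{eq:logdet}, each Taylor coefficient of $\log D$ is a finite linear combination of the numbers
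\[
\tr(u_1W\cdots u_nW)=\int_{I^n}\prod_{i=1}^nu_i(y_i)w(y_i,y_{i+1})\,\lambda^{\otimes n}(dy),\qquad n\ge2,
\]
where $y_{n+1}=y_1$ and the $u_i$ are bounded. The same formulas hold for $D_N$, with $\lambda$ replaced by the empirical measure of the labels. Tuples with a repeated index contribute $O(1/N)$. By the strong law for $U$-statistics \cite[Section 5.4]{Serf}, each of these countably many expressions converges almost surely. So all Taylor coefficients of $D_N$ converge to those of $D$, and $D_N\to D$ locally uniformly on $\mathcal U$.

Claim (i) for $G=W_N$ now follows from \eqref{eq:carleman} and the identity $D_N=e^{-\tr K_N}\det\Phi^{W_N}/\det\varphi$. For small $\varepsilon$, the segment from $\Phi^{W_N}(s)$ to $\Phi^G(s)$ consists of matrices with uniformly bounded inverses. This gives the general case.

For (ii), note that $|(1+z)e^{-z}|\ge e^{-C_\varepsilon|z|^2}$ whenever $|1+z|\ge\varepsilon$. Since $D_N(T^*)\to0$ and $\|K_N(T^*)\|_\HS\le C$, some eigenvalue of $K_N(T^*)$ tends to $-1$.
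\end{proof}

\subsection{The $N$-player equilibria}

Let $0<\gamma\le1$. We call a symmetric matrix $G$ \emph{$\gamma$-small} if $\sum_\ell|G_{k\ell}|\le L$ and $|G_{kk}|+\sum_\ell G_{k\ell}^2\le\gamma$ for all $k$. Then $\|G\|\le L$. With $(e_k)$ the canonical basis, define
\[
\off(S)=\max_k\|Se_ke_k^*-e_ke_k^*S\|,\qquad \tn S=\|S\|+\gamma^{-1/2}\off(S).
\]
The number $\off(S)$ is the largest Euclidean norm of a row or column of $S$ with its diagonal entry removed. By the Leibniz rule for commutators,
\[
\tn{S_1S_2}\le\tn{S_1}\,\tn{S_2},\qquad\tn{S^{-1}}\le\|S^{-1}\|+\|S^{-1}\|^2\tn S .
\]
Diagonal matrices keep their operator norm, and $\tn G\le L+1$. Write $\diag S$ for the diagonal part of $S$, and let $\Xi(S_1,S_2)=\diag(S_1S_2)-\diag S_1\diag S_2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:xi}
\|\Xi(S_1,S_2)\|\le\gamma\tn{S_1}\,\tn{S_2},\qquad\text{and hence}\qquad\|\diag(GS)\|\le C\gamma\tn S .
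\end{equation}

Put $A=a+cG$, $\su(s)=\diag(e^{sA})$ and $\sv(s)=\diag(Ge^{sA})$. Then $\su'=a\su+c\sv$, and \eqref{eq:xi} gives
\begin{equation}\label{eq:uv}
\|\sv(s)\|+\|\sv'(s)\|+\|\su(s)-e^{sa}\|\le C\gamma,\qquad s\le T.
\end{equation}
A perturbation $\beta$ of the control $\alpha^k$ changes $X^k_t$ by $b(x_k)\int_0^t\su_{kk}(t-r)\beta_rdr$. It changes $Z^k_t$ by the same expression with $\sv$ in place of $\su$. Write $\partial_if=f_{i1}X+f_{i2}\alpha+f_{i3}Z$ and $\partial_ih=h_{i1}X_T+h_{i2}Z_T$. The gradient of $J^k$ in $\alpha^k$ is then the $k$th coordinate of $\partial_2f+bp$, where
\begin{equation}\label{eq:costate}
\begin{aligned}
p_t=\E\Big[&\su(T-t)\partial_1h+\sv(T-t)\partial_2h\\
&+\int_t^T\big(\su(r-t)\partial_1f_r+\sv(r-t)\partial_3f_r\big)dr\,\Big|\,\mathcal F_t\Big].
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:open}
Let $T>0$, and let $G$ be $\gamma$-small with $\gamma$ small enough.
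\begin{enumerate}
\item The second variation of $J^k$ in $\alpha^k$ is at least $C^{-1}\E\int_0^T\beta_t^2dt$.
\item The solution $(\Phi_N,\Psi_N)$ of \eqref{eq:volterra} below satisfies $\tn{\Phi_N-\Phi^G}+\tn{\Psi_N-\Psi^G}\le C\gamma$ on $[0,T]$.
\item An open-loop equilibrium exists if and only if $\Phi_N(s)$ is invertible for all $s\in[0,T]$. It is then unique, and $X_t=\Phi_N(T-t)\mathcal M_t$, $p_t=\Psi_N(T-t)\mathcal M_t$, where
\[
\mathcal M_t=\Phi_N(T)^{-1}\xi+\int_0^t\Phi_N(T-r)^{-1}dB_r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:uv}, the second variation differs by at most $C\gamma\E\int_0^T\beta_t^2dt$ from the one in Step 2 of the proof of Theorem~\ref{thm:graphon}. This proves (i). It also shows that the equilibria are characterized by \eqref{eq:control} and \eqref{eq:costate}.

Consider the linear Volterra system
\begin{equation}\label{eq:volterra}
\begin{aligned}
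\Phi_N'&=-(\bar a+\bar cG)\Phi_N+\bar b\Psi_N,\qquad\Phi_N(0)=\Id,\\
\Psi_N(s)&=\su(s)H_1+\sv(s)H_2+\int_0^s\big(\su(s-r)\mathcal Q_1(r)+\sv(s-r)\mathcal Q_3(r)\big)dr,
\end{aligned}
\end{equation}
where $H_i=h_{i1}+h_{i2}G$ and
\[
\mathcal Q_i=(f_{i1}+f_{i3}G)\Phi_N-f_{i2}f_{22}^{-1}\big((f_{12}+f_{23}G)\Phi_N+b\Psi_N\big).
\]
It has a unique solution, which is bounded in $\tn\cdot$ by Gronwall's lemma. Differentiating gives $\Psi_N'=(\bar q+\bar dG)\Phi_N+\bar a\Psi_N+\mathcal E_N$ and $\Psi_N(0)=H_1+(\diag G)H_2$. Here, with $\tilde\sv=\sv'-a\sv$,
\begin{equation}\label{eq:EN}
\begin{aligned}
\mathcal E_N(s)={}&c\sv(s)H_1+\tilde\sv(s)H_2+\sv(0)\mathcal Q_3(s)\\
&+\int_0^s\big(c\sv(s-r)\mathcal Q_1(r)+\tilde\sv(s-r)\mathcal Q_3(r)\big)dr .
\end{aligned}
\end{equation}
By \eqref{eq:uv}, $\tn{\mathcal E_N}\le C\gamma$. Comparison with \eqref{eq:flow} proves (ii).

Suppose that an equilibrium exists, and fix $t$. The function $s\mapsto\E[(X_{T-s},p_{T-s})|\mathcal F_t]$ on $[0,T-t]$ solves the vector version of \eqref{eq:volterra}, with initial state $\mathcal M_t:=\E[X_T|\mathcal F_t]$. Therefore $X_t=\Phi_N(T-t)\mathcal M_t$ and $p_t=\Psi_N(T-t)\mathcal M_t$. Write $d\mathcal M_t=\vartheta_tdB_t$ with $\vartheta$ square integrable. Comparing martingale parts gives $\Phi_N(T-t)\vartheta_t=\Id$ for a.e.\ $t$, so $\|\Phi_N^{-1}\|\in L^2(0,T)$. If $\Phi_N(s_0)$ were singular for some $s_0\in[0,T]$, we would have $\|\Phi_N(s)^{-1}\|\ge1/(C|s-s_0|)$, which is not square integrable. So $\Phi_N$ is invertible on $[0,T]$, and $\mathcal M$ has the stated form.

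Conversely, if $\Phi_N$ is invertible on $[0,T]$, the stated formulas satisfy the state equation and \eqref{eq:costate}. This follows from It\^o's formula and the martingale property of $\mathcal M$.
\end{proof}

Both types of equilibria have the form $p_t=\Pi(T-t)X_t$ for a matrix function $\Pi$. To any such $\Pi$ we associate
\begin{gather*}
F=-f_{22}^{-1}(f_{12}+f_{23}G+b\Pi),\qquad M=A+bF=\bar a+\bar cG-\bar b\Pi,\\
\mathcal R(\Pi)=\bar q+\bar dG+\bar a\Pi+\Pi M,
\end{gather*}
and the flow defined by $\partial_sU(r,s)=U(r,s)M(s)$, $U(r,r)=\Id$. Then $\alpha=FX$ and $dX_t=M(T-t)X_tdt+dB_t$. As long as $\Phi^G$ is invertible, $\Pi^G:=\Psi^G(\Phi^G)^{-1}$ solves $\Pi'=\mathcal R(\Pi)$, and its flow satisfies $U(0,s)=\Phi^G(s)^{-1}$.

For the closed-loop equilibrium, $\Pi$ is the matrix with rows $e_k^*P^k$. Let $(S_1,S_2,S_3)=(\Id,F,G)$ and $(\bar S_1,\bar S_2)=(\Id,G)$. The coupled Riccati system is
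\begin{equation}\label{eq:closed}
\begin{aligned}
(P^k)'&=P^kM+M^*P^k+\sum_{i,j\le3}f_{ij}(x_k)S_i^*e_ke_k^*S_j,\\
P^k(0)&=\sum_{i,j\le2}h_{ij}(x_k)\bar S_i^*e_ke_k^*\bar S_j .
\end{aligned}
\end{equation}
Suppose it has a solution and the other players use the feedback $F$. Completing the square shows that the cost of a control $\beta$ for player $k$ is $\E V^k(0,\xi)+\frac12f_{22}(x_k)\E\int_0^T|\beta_t-(FX_t)_k|^2dt$. So $F$ is indeed an equilibrium.

\begin{lemma}\label{lem:riccati}
Let $T<T^*$. There are $C,\varepsilon>0$ such that, for almost every sequence of labels and for large $N$, the following holds. If $G$ is $\gamma$-small with $\gamma\le\varepsilon$ and $\|G-W_N\|\le\varepsilon$, then both equilibria exist, and each has these properties on $[0,T]$.
\begin{enumerate}
\item $\tn\Pi\le C$ and $\tn{\Pi-\Pi^G}\le C\gamma$.
\item $\Pi'=\mathcal R(\Pi)+\mathcal E$ and $\Pi(0)=H_1+(\diag G)H_2$, where
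\begin{equation}\label{eq:E}
\mathcal E(s)=\sum_{S\in\{\Id,\Pi,G\}}\int_{[0,s]}\Lambda_S(r,s)S(r)U(r,s)\,\varpi_s(dr).
\end{equation}
Here $\varpi_s$ is Lebesgue measure plus unit masses at $0$ and $s$, and the $\Lambda_S$ are diagonal matrices with $\|\Lambda_S\|\le C\gamma$.
\item For two such matrices $G$ and $\tilde G$, $\|\Lambda_S-\tilde\Lambda_S\|_\HS\le C\|G-\tilde G\|_\HS$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:det}, $\|(\Phi^G)^{-1}\|\le C$ on $[0,T]$. Hence $\tn{\Pi^G}\le C_0$ for some constant $C_0$.

\emph{Open loop.} By Lemma~\ref{lem:open}, $\Phi_N$ has a bounded inverse and the equilibrium exists. We have $\Pi=\Psi_N\Phi_N^{-1}$, which satisfies (i), and $U(r,s)=\Phi_N(r)\Phi_N(s)^{-1}$. Moreover $\mathcal E=\mathcal E_N\Phi_N^{-1}$, so \eqref{eq:EN} gives (ii). The $\Lambda_S$ are combinations of $\sv$ and $\sv'$ with fixed diagonal coefficients. Since $Ge^{sA}$ and $GAe^{sA}$ are Lipschitz in $G$ for the Hilbert--Schmidt norm, (iii) follows.

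\emph{Closed loop.} Consider the maximal solution of \eqref{eq:closed}. By variation of constants,
\begin{equation}\label{eq:Pk}
\begin{aligned}
P^k(s)={}&U(0,s)^*P^k(0)U(0,s)\\
&+\int_0^s\sum_{i,j}f_{ij}(x_k)\big(S_i(r)U(r,s)\big)^*e_ke_k^*S_j(r)U(r,s)\,dr.
\end{aligned}
\end{equation}
Put $Q_i=\sum_jf_{ij}S_j$. The $k$th row of the $k$th equation in \eqref{eq:closed} is
\[
e_k^*\Pi'=e_k^*\big(\Pi M+M_{kk}\Pi+Q_1+F_{kk}Q_2+G_{kk}Q_3\big)+\sum_{\ell\ne k}M_{\ell k}\,e_\ell^*P^k .
\]
We have $M_{kk}=a(x_k)+c(x_k)G_{kk}+b(x_k)F_{kk}$. The terms in $F_{kk}$ cancel because $b\Pi+Q_2=0$. Also $a\Pi+Q_1=\bar q+\bar dG+\bar a\Pi$. Inserting \eqref{eq:Pk} in the last sum, we obtain $\Pi'=\mathcal R(\Pi)+\mathcal E$ with
\begin{align*}
\mathcal E(s)={}&(\diag G)(c\Pi+Q_3)(s)+\sum_{i,j}h_{ij}\,\Xi\big(\bar S_iU(0,s),M(s)\big)\bar S_jU(0,s)\\
&+\int_0^s\sum_{i,j}f_{ij}\,\Xi\big(S_i(r)U(r,s),M(s)\big)S_j(r)U(r,s)\,dr .
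\end{align*}
This has the form \eqref{eq:E}, and the initial condition is as stated.

As long as $\tn\Pi\le C_0+1$, the matrices $F$, $M$ and $U$ are bounded in $\tn\cdot$. Then \eqref{eq:xi} gives $\|\Lambda_S\|\le C\gamma$ and $\tn{\mathcal E}\le C\gamma$. Gronwall's lemma yields $\tn{\Pi-\Pi^G}\le C\gamma$, which is at most $\frac12$ for small $\varepsilon$. So the threshold $C_0+1$ is never reached. By \eqref{eq:Pk} the $P^k$ stay bounded, and the solution extends to $[0,T]$. This proves (i) and (ii).

For (iii), we use that products and the map $\diag$ are Lipschitz for $\|\cdot\|_\HS$ on sets bounded in operator norm, uniformly in $N$. Let $y(s)=\|G-\tilde G\|_\HS+\sup_{r\le s}\|\Pi(r)-\tilde\Pi(r)\|_\HS$. Up to time $s$, the differences of $F$, $M$, $U$, $\Lambda_S$ and $\mathcal E$ for the two networks have Hilbert--Schmidt norm at most $Cy(s)$. Hence $y(s)\le C\|G-\tilde G\|_\HS+C\int_0^sy(r)dr$, and (iii) follows.
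\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Existence and uniqueness follow from Lemmas~\ref{lem:open} and \ref{lem:riccati} with $\gamma=\gamma_N$. We estimate the centered parts and the means separately. From now on $m$, $\bar p$ and $Y$ are evaluated at the labels and read as vectors.

\medskip\noindent
\textit{Step 1: The centered parts.} Let $\tilde X=X-\E X$. It solves $d\tilde X=M\tilde Xdt+dB$ with $\|M\|\le C$, and its initial covariance is diagonal and bounded. So its covariance matrix is at most $C\,\Id$ at all times. If $r(t)$ is a deterministic row vector with $|r|+|r'|\le C\sqrt\gamma$, then $d(r\tilde X)=(r'+rM)\tilde Xdt+r\,dB$. Doob's inequality gives
\begin{equation}\label{eq:row}
\E\sup_t|r(t)\tilde X_t|^2\le C\gamma .
\end{equation}
This applies to the rows of $G$. It also applies to the rows of $R=\Pi-\eta$. Indeed,
\[
R'=(\bar a-\bar b\eta)R+RM+(\bar d+\bar c\eta)G+\mathcal E,\qquad R(0)=h_{12}G+(\diag G)H_2,
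\]
and Gronwall's lemma, applied to one row at a time, bounds the rows of $R$ and $R'$ by $C\sqrt\gamma$. Now
\begin{align*}
\tfrac{d}{dt}(\tilde X-Y)&=(\bar a-\bar b\eta)(\tilde X-Y)+\bar cG\tilde X-\bar bR\tilde X,\\
p-\E p-\eta Y&=\eta(\tilde X-Y)+R\tilde X,
\end{align*}
and $Z-\E Z=G\tilde X$. By \eqref{eq:row}, the centered parts contribute at most $C\gamma$ to each $\Delta^k_N$.

\medskip\noindent
\textit{Step 2: A two-point problem.} Say that $\theta=(\mu,\pi)$ solves $\mathrm P(G,g)$ if
\begin{gather*}
\mu'=(\bar a+\bar cG)\mu-\bar b\pi+g^1,\qquad\pi'=-(\bar q+\bar dG)\mu-\bar a\pi+g^2,\\
\pi_T=H_1\mu_T+g^3 .
\end{gather*}
Let $\|\cdot\|_{(2)}$ and $\|\cdot\|_{(\infty)}$ denote the supremum in time of the Euclidean norm and of the maximum norm. If $\mu_0=0$, then
\begin{equation}\label{eq:stab}
\|\theta\|_{(2)}\le C\|g\|_{(2)},\qquad\|\theta\|_{(\infty)}\le C\big(1+\sqrt{N\gamma}\big)\|g\|_{(\infty)} .
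\end{equation}
To see this, apply Duhamel's formula backward from $T$. It gives $0=\mu_0=\Phi^G(T)\mu_T+O(\|g\|_{(2)})$, which bounds $\mu_T$ and then $\theta$. For the second bound, view the $k$th coordinates as a solution of the scalar problem with $G=0$, which is stable since $\varphi(T)\ge C^{-1}$. The additional source is controlled by $|(G\mu)_k|\le\sqrt\gamma\,|\mu|\le C\sqrt{N\gamma}\,\|g\|_{(\infty)}$.

\medskip\noindent
\textit{Step 3: The means.} Let $\theta=(\mu,\pi)=(\E X,\E p)$. By Lemma~\ref{lem:riccati}, it solves $\mathrm P(G,g)$ with
\begin{equation}\label{eq:g}
g^1=0,\qquad g^2_t=-\mathcal E(T-t)\mu_t,\qquad g^3=(\diag G)H_2\mu_T .
\end{equation}
Since $\|\theta\|_{(2)}\le C\sqrt N$, we have $\|g\|_{(2)}\le C\gamma\sqrt N$. The pair $\hat\theta=(m,\bar p)$ has the same initial state, and solves $\mathrm P(G,\hat g)$ with $\hat g=(-\bar c\rho,\bar d\rho,-h_{12}\rho_T)$.

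By \eqref{eq:stab} and the equations, $\theta-\hat\theta$ and its time derivative have $\|\cdot\|_{(2)}$-norm at most $C\sqrt N(\bar\delta_N+\gamma)$. Also $\E Z-\hat Z=G(\mu-m)+\rho$. We apply the inequality $\sup_t|y_t|^2\le2|y_0|^2+2T\int_0^T|y'_t|^2dt$ to each coordinate of $\theta-\hat\theta$ and of $G(\mu-m)$, and sum. Together with Step 1, this gives $\bar\Delta_N\le C(\bar\delta_N^2+\gamma)$.

Since the rows of $G$ have bounded absolute sums, we also have
\begin{equation}\label{eq:maxbound}
\Delta_N\le C\big(\gamma+\delta_N^2+\|\theta-\hat\theta\|_{(\infty)}^2\big).
\end{equation}
For dense networks $\|g\|_{(\infty)}\le\|g\|_{(2)}\le CN^{-1/2}$. Then \eqref{eq:stab} gives $\|\theta-\hat\theta\|_{(\infty)}\le C(\delta_N+N^{-1/2})$, which proves the upper bound on $\Delta_N$.

\medskip\noindent
\textit{Step 4: Lower bounds.} We have $\rho+GY=(Z-\hat Z)-G(X-\hat X)$. The $Y^\ell$ are independent and centered, with $\E|Y^\ell_T|^2\ge C^{-1}$. By Minkowski's inequality,
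\[
C^{-1}\Big(\sup_t|\rho^k_t|^2+\sum_\ell G_{k\ell}^2\Big)\le\Big((\Delta_N^k)^{1/2}+\sum_\ell|G_{k\ell}|(\Delta^\ell_N)^{1/2}\Big)^2 .
\]
Take the maximum over $k$, or the average. For the average, note that the matrix $(|G_{k\ell}|)$ has operator norm at most $L$. Finally,
\begin{equation}\label{eq:density}
\|G\|_\HS\ge\|G\|\ge\frac1N\sum_{k,\ell}G_{k\ell}\longrightarrow\iint w,
\end{equation}
by Assumption~\ref{as:net} and the law of large numbers. This gives the term $1/N$. \qed

\subsection{Proof of Theorem~\ref{thm:rates}}

We use Bernstein's inequality in its matrix form \cite[Theorem 1.4]{Tropp}. If $\zeta_i$ are independent centered symmetric $n\times n$ matrices with $\|\zeta_i\|\le R$, and the sum of their second moments has norm at most $\sigma^2$, then $\|\sum\zeta_i\|\ge t$ has probability at most $2n\exp(-t^2/(2\sigma^2+2Rt/3))$. Put $\ell_N=(\log N/(N\kappa_N))^{1/2}$, which tends to $0$.

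\begin{lemma}\label{lem:sampling}
Models (W) and (R) satisfy Assumption~\ref{as:net}, with $\gamma_N\le3/(N\kappa_N)$ for large $N$. For any horizon and any graphon equilibrium, the following hold.
\begin{enumerate}
\item Almost surely $\delta_N\le C\ell_N$ for large $N$. The expectation of $\bar\delta_N^2$ over the sample is at most $C/(N\kappa_N)$.
\item In model (W) under Assumption~\ref{as:entropy}, almost surely $\delta_N^2\le C\log\log N/N$ for large $N$.
\item In model (W), if $w(x,\cdot)m_t$ is not a.e.\ constant, then for any fixed $k$, conditionally on $x_k=x$, almost surely $\limsup N|\rho^k_t|^2/\log\log N>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assumption~\ref{as:net} is immediate in model (W). In model (R), Bernstein's inequality and the Borel--Cantelli lemma show that all degrees are eventually at most $2N\kappa_N$. With $R=\sigma^2=1/(N\kappa_N)$, they also give $\|G-W_N\|\le C\ell_N$.

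(i) Given $x_k$, the variables $G_{k\ell}m_t(x_\ell)$ with $\ell\ne k$ are independent. They are bounded by $C/(N\kappa_N)$, with mean $\hat Z^k_t/N$ and variance at most $C/(N^2\kappa_N)$. So $|\rho^k_t|\le C\ell_N$ outside an event of probability $N^{-4}$. Take a union bound over $k$ and over a time grid of mesh $T/N$. Since $\rho^k$ is Lipschitz in time, the first claim follows. The same computation bounds the second moments of $\rho^k_t$ and of its time derivative by $C/(N\kappa_N)$, which gives the second claim.

(ii) The class $\mathcal G=\{w(x,\cdot)m_t:x\in I,\ t\le T\}$ is bounded, and it inherits the entropy condition because $m$ is Lipschitz in time. Choose $2^{-j}$-nets of $\mathcal G$ with nondecreasing cardinalities $n_j$ such that $\sum_j2^{-j}\sqrt{\log n_j}<\infty$. Each element of $\mathcal G$ is a uniformly convergent telescoping sum. Its $j$th term $g$ belongs to a fixed set of at most $n_j^2$ functions bounded by $C2^{-j}$. By Hoeffding's maximal inequality,
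\[
\max_{n\le N}\Big|\sum_{\ell\le n}\Big(g(x_\ell)-\int g\,d\lambda\Big)\Big|\le C2^{-j}\sqrt{N(\log n_j+j+\log\log N)}
\]
outside an event of probability $2n_j^{-2}e^{-j}(\log N)^{-2}$. These probabilities are summable over $g$, over $j$, and over $N$ in the powers of $2$. Summing the bounds over $j$ proves (ii).

(iii) This is the Hartman--Wintner law of the iterated logarithm for the variables $w(x,x_\ell)m_t(x_\ell)$, $\ell>k$.
\end{proof}

All the claims on model (W) follow from this lemma and Theorem~\ref{thm:main}. For (iv), note that by continuity in $t$ the hypothesis of Lemma~\ref{lem:sampling}(iii) holds for a fixed $t$ and a set of $x$ of positive measure, and that some label falls in this set almost surely. Claim (ii) in model (R) follows in the same way, using $\|G\|_\HS^2=(N\kappa_N)^{-1}\sum_{k,\ell} G_{k\ell}$ and \eqref{eq:density}.

It remains to prove (i) in model (R). We condition on the labels and take $\gamma=3/(N\kappa_N)$. By \eqref{eq:maxbound}, it suffices to show that $\|\theta-\hat\theta\|_{(\infty)}\le C\ell_N$.

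\medskip\noindent
\textit{Step 1: The source.} We have $U(r,s)\mu_{T-s}=\mu_{T-r}$. By \eqref{eq:E}, the source $g^2$ in \eqref{eq:g} is therefore an integral of the diagonal matrices $\Lambda_S$ applied to values of $\mu$, $\pi$ and $G\mu$. Moreover $g^3=0$, as the graph has no loops. Hence $\|g\|_{(\infty)}\le C\gamma\|\theta\|_{(\infty)}$.

\medskip\noindent
\textit{Step 2: Removing one player's edges.} Fix $k$, and let $\tilde G$ be $G$ with its $k$th row and column set to zero. Then $\|G-\tilde G\|_\HS\le\sqrt{2\gamma}$, so almost surely Lemma~\ref{lem:riccati} applies to all the matrices $\tilde G$ for large $N$. Let $\tilde\theta=(\tilde\mu,\tilde\pi)$ and $\tilde g$ be the corresponding means and source. We set $\tilde\theta=0$ if $\tilde G$ violates the hypotheses of that lemma. Then $\tilde\theta$ is independent of the edges at $k$.

The difference $\theta-\tilde\theta$ solves $\mathrm P(\tilde G,\cdot)$ with zero initial state. Its source is $g-\tilde g$ plus bounded diagonal multiples of $(G-\tilde G)\mu$, and
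\[
|(G-\tilde G)\mu_t|\le(L+\sqrt\gamma)\|\theta\|_{(\infty)}.
\]
For any vector $y$ we have $|(\Lambda_S-\tilde\Lambda_S)y|\le\|\Lambda_S-\tilde\Lambda_S\|_\HS\max_\ell|y_\ell|$. Lemma~\ref{lem:riccati}(iii) and the description of $g$ in Step 1 thus give
\[
\|g-\tilde g\|_{(2)}\le C\|\theta\|_{(\infty)}+C\gamma\|\theta-\tilde\theta\|_{(2)}.
\]
By \eqref{eq:stab}, for large $N$,
\begin{equation}\label{eq:loo}
\|\theta-\tilde\theta\|_{(2)}\le C\|\theta\|_{(\infty)},\qquad\text{and so}\qquad\|\tilde\theta\|_{(\infty)}\le C\|\theta\|_{(\infty)} .
\end{equation}

\medskip\noindent
\textit{Step 3: Concentration.} Let $H=G-W_N$. Its rows have Euclidean norm at most $C\sqrt\gamma$ and bounded absolute sums. Given $\tilde\theta$, Bernstein's inequality yields $|(H\tilde\mu_t)_k|\le C\ell_N\|\tilde\theta\|_{(\infty)}$ outside an event of probability $N^{-4}$. The function $\tilde\mu$ is Lipschitz in time for the maximum norm, with constant $C\|\tilde\theta\|_{(\infty)}$. By a union bound as before, the estimate holds almost surely for large $N$, for all $k$ and $t$. With \eqref{eq:loo} we obtain
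\[
|(H\mu_t)_k|\le|(H\tilde\mu_t)_k|+C\sqrt\gamma\,|\mu_t-\tilde\mu_t|\le C\ell_N\|\theta\|_{(\infty)} .
\]

\medskip\noindent
\textit{Step 4: Comparison with the weighted graph.} The difference $\theta-\hat\theta$ solves $\mathrm P(W_N,\cdot)$ with zero initial state. Its source consists of $g$, and of bounded diagonal multiples of $H\mu$ and of the sampling error of model (W). The matrix $W_N$ is $(3/N)$-small. So \eqref{eq:stab}, Steps 1 and 3, and Lemma~\ref{lem:sampling}(i) give
\[
\|\theta-\hat\theta\|_{(\infty)}\le C\ell_N\big(1+\|\theta\|_{(\infty)}\big).
\]
Since $\hat\theta$ is bounded and $\ell_N\to0$, this forces $\|\theta\|_{(\infty)}\le C$, and the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:beyond} and Proposition~\ref{prop:constant}}

When an equilibrium of either type exists, $X_T=U(0,T)\xi+\int_0^TU(0,T-t)dB_t$. Comparing with \eqref{eq:solution} and using It\^o's isometry, we get
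\begin{equation}\label{eq:variance}
N\bar\Delta_N\ge\int_0^T\|U(0,s)-\varphi(s)^{-1}\|_\HS^2\,ds .
\end{equation}
The equations that define $\Pi$ do not involve $T$. For each $s<T^*$ we may therefore apply Lemma~\ref{lem:riccati} on $[0,s]$, which gives $\|U(0,s)-\Phi^G(s)^{-1}\|\to0$. By Lemma~\ref{lem:det}(ii), the smallest singular value of $\Phi^G(s)$ is at most $o(1)+C(T^*-s)$. Hence
\[
\liminf_{N\to\infty}\|U(0,s)\|\ge\frac1{C(T^*-s)} .
\]
The right side is not square integrable on $(0,T^*)$, and Fatou's lemma in \eqref{eq:variance} proves (i).

Now suppose $D(s)<0$. By Lemma~\ref{lem:det}(i), $\Phi^G(s)$ has a negative determinant and a bounded inverse for large $N$. By Lemma~\ref{lem:open}(ii), $\det\Phi_N(s)<0$ as well. Since $\Phi_N(0)=\Id$, the matrix $\Phi_N$ is singular somewhere in $(0,s)$. Lemma~\ref{lem:open}(iii) proves (ii).

For Proposition~\ref{prop:constant}, note that $\Phi^G(s)$ is symmetric, with eigenvalues $\Phi^\zeta(s)$ for $\zeta$ in the spectrum of $G$. By Lemma~\ref{lem:det}(ii), $G$ has an eigenvalue $\zeta_N$ with $\Phi^{\zeta_N}(T^*)\to0$. Along any subsequence we may assume that $\zeta_N\to\zeta$. The function $\Phi^\zeta$ is a nonzero solution of a second order linear equation, so its zero at $T^*$ is simple. Hence $\Phi^{\zeta_N}(s_N)=0$ for some $s_N\to T^*$. By Lemma~\ref{lem:open}(ii),
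\[
\|U(0,s)\|=\|\Phi_N(s)^{-1}\|\ge\frac1{C(\gamma_N+|s-s_N|)} .
\]
So \eqref{eq:variance} gives $N\bar\Delta_N\ge C^{-1}/\gamma_N-C$, and the result follows from $N\gamma_N\le L$. \qed

\subsection{Proof of Theorem~\ref{thm:eps}}

Let $X$ and $Z=GX$ be generated by the profile $\hat\alpha$ in the $N$-player game. Then
\[
X_t-\hat X_t=\int_0^te^{(t-r)A}c\,(\rho_r+GY_r)dr,\qquad Z-\hat Z=G(X-\hat X)+\rho+GY .
\]
The matrices $G$ and $e^{sA}$ are bounded on $\ell^\infty$, so the terms in $\rho$ are $O(\delta_N)$ in each coordinate. The $k$th row of a product $SG$ has Euclidean norm at most $|S_{kk}|\sqrt{\gamma_N}+\off(S)\|G\|\le C\sqrt{\gamma_N}\,\tn S$. Since the coordinates of $Y$ are independent and centered, it follows that
\[
\max_k\sup_t\E\big(|X^k_t-\hat X^k_t|^2+|Z^k_t-\hat Z^k_t|^2\big)\le C(\delta_N^2+\gamma_N).
\]
The gradient of $J^k$ at $\hat\alpha$ is the $k$th coordinate of $\partial_2f+bp$, with $p$ given by \eqref{eq:costate}. This expression vanishes when $(X,Z,\su,\sv)$ is replaced by $(\hat X,\hat Z,e^{sa},0)$, because $\hat\alpha^k$ is optimal in the graphon game. By the last estimate and \eqref{eq:uv}, the squared $L^2$ norm of the gradient is at most $C(\delta_N^2+\gamma_N)$.

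By Lemma~\ref{lem:open}(i), a deviation of $L^2$ norm $y$ therefore gains at most $C(\delta_N^2+\gamma_N)^{1/2}y-C^{-1}y^2$. Maximizing over $y$ gives the bound on $\varepsilon_N$. The rates follow from Lemma~\ref{lem:sampling}. \qed

\subsection{Proof of Proposition~\ref{prop:optimal}}

On $I_2$ we have $m_t=e^{-t}$. Let $x_k\in I_1$. Since $c=0$ and $G_{kk}=0$, player $k$ does not influence $Z^k$. Adding a constant $u$ to $\hat\alpha^k$ changes $J^k$ by
\[
-uT\rho^k_T+\tfrac12u^2\big(T+T^2+T^3/3\big).
\]
Thus $\varepsilon_N\ge C^{-1}|\rho_T^k|^2$, and $\Delta_N\ge C^{-1}|\rho^k_T|^2$ by Theorem~\ref{thm:main}. The last claim of the proposition now follows from Lemma~\ref{lem:sampling}(iii), because $w(x,\cdot)m_T$ vanishes on $I_1$ but not on $I_2$, for a set of $x\in I_1$ of positive measure.

In model (R), let $w=\frac14$ on $I_1\times I_2$. In model (W), partition $I_1$ into intervals $J_j$ of length proportional to $j^{-2}$. For $x\in J_j$ and $y\in I_2$, let $w(x,y)=1$ if the $j$th digit of $2y-1$ in base $4$ is zero, and $w(x,y)=0$ otherwise. Extend $w$ by symmetry. Let $n$ be the number of labels in $I_2$. In both cases, for $x_k\in I_1$,
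\[
\rho^k_T=e^{-T}\Big(\frac{S_k}{N\kappa_N}-\frac18\Big),
\]
where $S_k$ is binomial with parameters $n$ and $\varrho=\kappa_N/4$. This is conditional on the labels in $I_1$ and on the set of players with labels in $I_2$.

Almost surely, for large $N$, at least $\lfloor N^{1/4}\rfloor$ of the $S_k$ are conditionally independent. This is clear in model (R). In model (W) we pick one player in each $J_j$ with $j\le N^{1/4}$; each of these intervals is empty with probability at most $e^{-\sqrt N/C}$.

Slud's inequality \cite{Slud} states that for $\varrho\le\frac14$ and integers $j\in[n\varrho,n]$, the probability of $\{S_k\ge j\}$ is at least the standard Gaussian tail at $(j-n\varrho)/\sqrt{n\varrho(1-\varrho)}$. So $S_k\ge n\varrho+\frac14\sqrt{n\varrho\log N}$ has probability at least $N^{-1/8}$ for large $N$. By the Borel--Cantelli lemma, almost surely this happens for some $k$ whenever $N$ is large. Since $n/N=\frac12+O((\log\log N/N)^{1/2})$, that player has $\rho^k_T\ge C^{-1}\ell_N$. \qed

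\subsection{Proof of Proposition~\ref{prop:tangent}}

Write $\tau=\tau_N$. Here $\su=\Id$, $\sv=(\tau/N)\Id$ and $\mathcal Q_1=\mathcal Q_3=0$. So \eqref{eq:volterra} gives
\[
\Phi_N(s)=\Lambda(s)+sh_{12}G,\qquad\Lambda(s)=1+sh_{11}+s\tau h_{12}/N .
\]
The matrix $G$ has rank one. Let $r_N$ be the fraction of labels in $I_1$. Uniformly on $[0,T]$,
\[
\mathsf d_N(s):=\frac{\det\Phi_N(s)}{\det\Lambda(s)}=1-\tau+\tau\frac{(1-s)^2}{1+s}-\tau\Big(r_N-\frac12\Big)\Big(\frac{8s}{1+s}+2s\Big)+O\Big(\frac1N\Big).
\]
By Lemma~\ref{lem:open}, an equilibrium exists if and only if $\mathsf d_N$ has no zero in $[0,T]$. Almost surely $r_N-\frac12=o(N^{-1/4})$.

In case (ii), $\mathsf d_N(1)<0$ for large $N$, so there is no equilibrium. In case (iii), $\mathsf d_N>0$ on $[0,T]$ if $r_N\le\frac12-C/N$, while $\mathsf d_N(1)<0$ if $r_N\ge\frac12+C/N$. Each of these events has probability tending to $\frac12$.

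In case (i), $\mathsf d_N\ge\frac12N^{-1/4}$ for large $N$, so the equilibrium exists. By the Sherman--Morrison formula, the entries of $\Phi_N^{-1}-\varphi^{-1}$ are $O(N^{-3/4})$. Its rows thus have Euclidean norm $O(N^{-1/4})$. The graphon equilibrium has $m=0$, so $\hat X=\varphi\hat{\mathcal M}$, $\hat p=\psi\hat{\mathcal M}$ and $\hat Z=0$, where $\hat{\mathcal M}_t=Y_t/\varphi(T-t)$. By Doob's inequality,
\[
\max_k\E\sup_t|\mathcal M^k_t-\hat{\mathcal M}^k_t|^2\le CN^{-1/2}.
\]
Finally, $\Phi_N-\varphi$, $\Psi_N-\psi$ and $G\Phi_N$ are affine in $s$, with coefficient matrices whose entries are $O(1/N)$. The coordinates of $\hat{\mathcal M}$ are independent centered martingales, so the formulas of Lemma~\ref{lem:open}(iii) give $\Delta_N\le CN^{-1/2}$. \qed

\end{document}
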